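\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Theo]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\diviso}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}

\title[The dimension theorem for twisted $k$-differentials]{A short proof of the dimension theorem for twisted $k$-differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schmitt's theorem on the dimensions of the components of the space $\tH_g^k(\mu)$ of twisted $k$-differentials. The main step is one identity, obtained by differentiating the function $\eta^k/s$ along a deformation, where $s$ is the given $k$-differential and $\eta$ is a holomorphic $1$-form. It treats all $k$ and $\mu$ at once and requires no cohomological description of the tangent space to the stratum.
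\end{abstract}

\maketitle

\section{Introduction}

Farkas and Pandharipande \cite{fp} attach to every vector $\mu=(m_1,\ldots,m_n)$ of integers with sum $k(2g-2)$ a space $\tH_g^k(\mu)\subset\Mbar_{g,n}$ of twisted $k$-differentials. We work over $\CC$ and assume $k\geq 1$ and $2g-2+n>0$. For a stable pointed curve $(C,p)=(C,p_1,\ldots,p_n)$ put
\[ L_C=\omega_C^{\otimes -k}\Big(\sum_{i=1}^n m_ip_i\Big). \]
The part of $\tH_g^k(\mu)$ in $\cM_{g,n}$ is the closed substack $\cH_g^k(\mu)$ on which this line bundle is trivial. Its points are the smooth curves carrying a meromorphic $k$-differential $s$ with $\diviso(s)=\sum m_ip_i$.

For a nodal curve $C$ with irreducible components $C_v$, call the two preimages $q',q''$ of a node $q$ in the normalization its \emph{branches}. A \emph{twist} $I$ assigns an integer to each branch in such a way that, for suitable integers $h_v$,
\begin{equation}\label{eqn:twist}
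 I(q')=-I(q'')\qquad\text{and}\qquad \sign I(q')=\sign(h_w-h_v)
\end{equation}
whenever $q'$ belongs to $C_v$ and $q''$ to $C_w$.\footnote{The conditions in \cite[Section 0.3]{fp} ask that $I(q')=-I(q'')$, and that no directed cycle appears when the untwisted edges of the dual graph are contracted and the others are oriented by the sign of $I$. This is equivalent to (\ref{eqn:twist}), since a finite directed graph has no directed cycle iff some integer function on its vertices increases strictly along every edge.} Let $\nu:C_I\to C$ normalize the nodes at which $I\neq0$. By definition, $(C,p)$ lies in $\tH_g^k(\mu)$ if for some twist $I$ the line bundle $M=L_C$ satisfies
\begin{equation}\label{eqn:def}
 \nu^*M\cong\cO_{C_I}\Big(\sum_{q'}I(q')\,q'\Big),
\end{equation}
where the sum runs over all branches with nonzero twist.

Our aim is a short proof of the following result. It is due to Farkas and Pandharipande \cite{fp} for $k=1$ and to Schmitt \cite[Theorem 1.1]{schmitt} in general.

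\begin{Theo}\label{Theo:dim}
If every $m_i$ is a nonnegative multiple of $k$, then the closure $\overline{\cH}{}_g^1(\mu/k)$ of $\cH_g^1(\mu/k)$ is a union of irreducible components of $\tH_g^k(\mu)$ of dimension $2g-2+n$, and each remaining component has dimension $2g-3+n$. For all other $\mu$, every component of $\tH_g^k(\mu)$ has dimension $2g-3+n$.
\end{Theo}

The difficulty lies in the upper bound at smooth curves.

\begin{Pro}\label{Pro:tangent}
Let $(C,p)\in\cH_g^k(\mu)$ and let $s$ be a $k$-differential with $\diviso(s)=\sum m_ip_i$. Put $\epsilon=1$ if $s$ is the $k$-th power of a holomorphic $1$-form and $\epsilon=0$ otherwise. Then
\[ \dim T_{(C,p)}\cH_g^k(\mu)\leq 2g-3+n+\epsilon. \]
\end{Pro}

The earlier proofs by deformation theory have two stages.
\begin{itemize}
\item The tangent space is first described in terms of the Lie derivative $v\mapsto L_vs$. Polishchuk \cite{polishchuk} (for $k=1$) and Schmitt \cite{schmitt} do this by computing the differentials of maps to the universal Jacobian with Atiyah algebras. Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{bcggm} use hypercohomology, as do Apisa, Bainbridge and Wang \cite{abw} in the wider setting of affine surfaces.
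\item One then studies the map induced on cohomology by this differential operator. In \cite{schmitt} this takes the local solution of a differential equation, duality for a local system and a separate argument for powers of meromorphic $1$-forms. A shorter way, due to Mondello (see the introduction of \cite{schmitt}), is to dualize the map by Serre duality. The adjoint operator is written out by Bud \cite[proof of Proposition 4]{bud}.
\end{itemize}
Mondello's argument is the closest to ours. We use the quadratic differentials $\eta\cdot d\log(\eta^k/s)$ for $\eta\in H^0(C,\omega_C)$, and up to sign these are the values of the adjoint operator in \cite{bud}. Our observation is that they annihilate the tangent space for an immediate reason: the function $\eta^k/s$ deforms with the curve, and its logarithmic derivative in the direction of the deformation becomes holomorphic after multiplication by $\eta$. The first stage can therefore be omitted, and there is no operator to dualize. The proof of Proposition \ref{Pro:tangent} needs only the Hodge bundle and the usual description of the cotangent space of $\cM_{g,n}$.

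In Section \ref{Sect:estimates} we deduce the theorem from the proposition, following the plan of \cite{fp}, and then prove the proposition. Like \cite{schmitt}, we use the general lower bound of Farkas and Pandharipande. To make the note self-contained, the appendix gives a condensed proof of that bound.

\section{Dimension estimates}\label{Sect:estimates}

The lower bound just mentioned reads as follows.

\begin{Pro}[{\cite[Theorem 21]{fp}}]\label{Pro:lower}
The set $\tH_g^k(\mu)$ is closed in $\Mbar_{g,n}$, and each of its components has dimension at least $2g-3+n$.
\end{Pro}

Assume Proposition \ref{Pro:tangent} for the moment. As in \cite[Proposition 7]{fp}, it also controls the singular curves.

\begin{Cor}\label{Cor:boundary}
The boundary $\tH_g^k(\mu)\setminus\cH_g^k(\mu)$ has dimension at most $2g-3+n$.
\end{Cor}

\begin{proof}
Let $(C,p)$ be a boundary point, with $I$ and $h$ as in (\ref{eqn:twist}) and (\ref{eqn:def}). Let the normalization of $C_v$ have genus $g_v$ and $n_v$ special points (markings and branches). The pullback of $\omega_C$ to it is the sheaf of $1$-forms with at most simple poles at the branches. By (\ref{eqn:def}) it is therefore a point of $\cH_{g_v}^k(\mu_v)$, where $\mu_v$ has the entry $m_i$ at a marking $p_i$ and the entry $-k-I(q')$ at a branch $q'$.

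Proposition \ref{Pro:tangent} gives $\dim\cH_{g_v}^k(\mu_v)\leq 2g_v-2+n_v$. Choose $v$ with $h_v$ minimal. Since $C$ is connected and singular, $C_v$ has a branch $q'$, and $I(q')\geq0$ by (\ref{eqn:twist}). So $\mu_v$ has a negative entry, and the inequality is strict for this $v$. Hence
\[ \dim\prod_v\cH_{g_v}^k(\mu_v)\leq\sum_v(2g_v-2+n_v)-1=2g-3+n. \]
The boundary is covered by the images of countably many such products under gluing maps, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:dim}]
Let $\cA\subset\cH_g^k(\mu)$ be the locus where $\epsilon=1$. It equals $\cH_g^1(\mu/k)$ if every $m_i$ is a nonnegative multiple of $k$, and it is empty otherwise.

In the first case consider the projectivized Hodge bundle over $\cM_{g,n}$, which has dimension $4g-4+n$. Asking a $1$-form to vanish to order at least $m_i/k$ at each $p_i$ imposes $2g-2$ local equations. Since $\deg\omega_C=2g-2$, the solutions map bijectively onto $\cA$. So every component of $\cA$ has dimension at least $2g-2+n$ (compare \cite[Lemma 2.1]{polishchuk}), and equality holds by Proposition \ref{Pro:tangent}.

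In both cases $\tH_g^k(\mu)\setminus\cA$ has dimension at most $2g-3+n$, by Proposition \ref{Pro:tangent} and Corollary \ref{Cor:boundary}. Thus the components of the closure of $\cA$ are components of $\tH_g^k(\mu)$, and any other component has dimension at most $2g-3+n$. By Proposition \ref{Pro:lower} its dimension is exactly $2g-3+n$.
\end{proof}

We turn to Proposition \ref{Pro:tangent}. Put $E=p_1+\ldots+p_n$. Recall from \cite[Chapter XI]{acg} that the tangent and cotangent spaces of $\cM_{g,n}$ at $(C,p)$ are
\[ H^1(C,\mathcal{T}_C(-E))\qquad\text{and}\qquad H^0(C,\omega_C^{\otimes2}(E)), \]
paired by multiplication into $H^1(C,\omega_C)=\CC$. For a holomorphic $1$-form $\eta\neq0$ on $C$ define
\[ f=\frac{\eta^k}{s},\qquad Q(\eta)=\eta\cdot\frac{df}{f}, \]
and set $Q(0)=0$. If $\eta=a\,dz$ and $s=b\,(dz)^k$ in a local coordinate, then
\[ Q(\eta)=\Big(ka'-a\,\frac{b'}{b}\Big)(dz)^2. \]
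As $b'/b$ has only simple poles, all of them at markings, $Q$ is a linear map
\[ Q:H^0(C,\omega_C)\to H^0(C,\omega_C^{\otimes2}(E)). \]

\begin{Lem}\label{Lem:key}
Every $Q(\eta)$ annihilates $T_{(C,p)}\cH_g^k(\mu)$.
\end{Lem}

\begin{proof}
A tangent vector to $\cH_g^k(\mu)$ is a deformation $(X,P_1,\ldots,P_n)$ of $(C,p)$ over $S=\Spec\CC[t]/(t^2)$ such that $s$ extends to a generator $\tilde s$ of $\omega_{X/S}^{\otimes k}(-\sum m_iP_i)$. Cover $C$ by affine open sets $U_\alpha$ and choose trivializations $X|_{U_\alpha}\cong U_\alpha\times S$ in which the sections $P_i$ are constant. On overlaps they differ by $\mathrm{id}+tv_{\alpha\beta}$, and the vector fields $v_{\alpha\beta}$ represent the tangent vector in $H^1(C,\mathcal{T}_C(-E))$.

Let $\eta\neq0$. Since the spaces $H^0(C,\omega_C)$ form a vector bundle on $\cM_{g,n}$, we can extend $\eta$ to a section $\tilde\eta$ of $\omega_{X/S}$. In the trivialization over $U_\alpha$ write
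\[ \tilde\eta=\eta+t\eta_\alpha,\qquad \tilde s=(1+tu_\alpha)\,s. \]
The form $\eta_\alpha$ is holomorphic on $U_\alpha$. So is the function $u_\alpha$, because $s$ and $\tilde s$ generate the same line bundle on $U_\alpha\times S$. Now
\[ \frac{\tilde\eta^k}{\tilde s}=f+tf\cdot\frac{k\eta_\alpha-u_\alpha\eta}{\eta} \]
is a meromorphic function on all of $X$, so the coefficients of $t$ over $U_\alpha$ and $U_\beta$ differ by $v_{\alpha\beta}(f)$. Multiplying by $\eta/f$ gives
\[ v_{\alpha\beta}\cdot Q(\eta)=(k\eta_\alpha-u_\alpha\eta)-(k\eta_\beta-u_\beta\eta). \]
The right hand side is a coboundary of holomorphic $1$-forms, hence zero in $H^1(C,\omega_C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:tangent}]
A form $\eta\neq0$ lies in the kernel of $Q$ iff $\eta^k/s$ is constant. Such a form exists iff $\epsilon=1$, and it is then unique up to a scalar. So $Q$ has rank $g-\epsilon$, and Lemma \ref{Lem:key} gives
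\[ \dim T_{(C,p)}\cH_g^k(\mu)\leq(3g-3+n)-(g-\epsilon)=2g-3+n+\epsilon. \qedhere \]
\end{proof}

\begin{Rmk}
By Theorem \ref{Theo:dim}, the dimension of $\cH_g^k(\mu)$ at $(C,p)$ is at least $2g-3+n+\epsilon$. So equality holds in Proposition \ref{Pro:tangent}, and we also recover the smoothness of $\cH_g^k(\mu)$ proved in \cite{schmitt,bcggm}.
\end{Rmk}

\appendix
\section{Smoothing of twisted line bundles}

Here we prove Proposition \ref{Pro:lower}, independently of the rest of Section \ref{Sect:estimates}. The ideas are those of \cite[Sections 1 and 2]{fp}. We work directly on the stable model, without inserting rational chains, and obtain closedness and the bound together. A closely related description of $\tH_g^k(\mu)$ by the Abel--Jacobi section is given in \cite[Theorem 1.2]{hs}.

Put $R=\CC[[t]]$. A \emph{smoothing} of $(C,p)$ is a stable pointed curve $X$ over $R$ with special fibre $(C,p)$ and smooth generic fibre.

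\begin{Lem}\label{Lem:smoothing}
A line bundle $M$ on $C$ satisfies (\ref{eqn:def}) for some twist $I$ iff it extends, on some smoothing of $(C,p)$, to a line bundle which is trivial on the generic fibre.
\end{Lem}

\begin{proof}
The universal deformation of $(C,p)$ has the formal equation $xy=t_q$ at a node $q$, and the $t_q$ are part of a system of coordinates on its base \cite[Chapter XI]{acg}. So a smoothing $X$ has the equation
\[ xy=c_q\,t^{d_q},\qquad c_q\in R^*,\quad d_q\geq1, \]
at $q$, and all choices of the $c_q$ and $d_q$ occur. The surface $X$ is normal, so the line bundles which are trivial on its generic fibre are the $\cO_X(D)$ with $D=\sum h_vC_v$ Cartier. We compute their restrictions to $C$.

Let $x$ be the coordinate at the branch $q'$ of $C_v$ and $y$ the coordinate at the branch $q''$ of $C_w$, and let $Y',Y''$ be the corresponding formal curves through $q$. Then $\diviso(t)=Y'+Y''$ and $\diviso(x)=d_qY''$. Moreover, $rY''$ is principal only if $d_q$ divides $r$: if $\phi$ is an equation for it, then $\phi^{d_q}/x^r$ is a unit, and we compare orders of vanishing on $Y'$. Hence $D$ is Cartier at $q$ iff $j=(h_w-h_v)/d_q$ is an integer. In that case $\cO_X(D)$ is generated at $q$ by
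\[ t^{-h_v}x^{-j}=t^{-h_w}c_q^{-j}y^{j}. \]
For $D$ Cartier, the numbers $I(q')=j$ and $I(q'')=-j$ satisfy (\ref{eqn:twist}). Multiplying by $t^{h_v}$ and restricting to $C_v$, for each $v$, identifies the pullback of $\cO_X(D)$ to the normalization of $C$ with $\cO(\sum I(q')q')$. The bundle $\cO_X(D)|_C$ is recovered by gluing the generator $x^{-j}$ at $q'$ to the generator $c_q(0)^{-j}y^j$ at $q''$. At an untwisted node this glues $1$ to $1$, so $\cO_X(D)|_C$ satisfies (\ref{eqn:def}).

Conversely, a bundle $M$ satisfying (\ref{eqn:def}) arises from $\cO_{C_I}(\sum I(q')q')$ by gluing $x^{-j}$ to $\lambda_qy^j$ at each twisted node, where $j=I(q')$ and $\lambda_q\in\CC^*$. Multiply the $h_v$ in (\ref{eqn:twist}) by a positive integer so that they are divisible by all nonzero values of $I$. At twisted nodes take $d_q=(h_w-h_v)/j\geq1$ and $c_q\in\CC^*$ with $c_q^{-j}=\lambda_q$. At the other nodes take $c_q=d_q=1$. By the computation above, $D=\sum h_vC_v$ is Cartier on such a smoothing and $\cO_X(D)|_C\cong M$.
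\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:lower}]
Let $B\to\Mbar_{g,n}$ be an \'etale chart and $B^\circ\subset B$ the locus of smooth curves. The relative Jacobian $J\to B$ of line bundles of multidegree zero is a smooth separated group scheme of relative dimension $g$ \cite[Section 9.4, Theorem 1]{blr}. Our assumptions force $n\geq1$, so the curve over $B$ has a section and maps to $J$ are given by line bundles. Let $e:B\to J$ be the zero section, let $\sigma:B^\circ\to J$ be the section given by the bundles $L_C$, and let $W$ be the closure of $\sigma(B^\circ)$ in $J$. It has pure dimension $3g-3+n$.

Let $b\in B$ correspond to $(C,p)$. Then $e(b)\in W$ iff some map $\Spec R\to J$ sends the closed point to $e(b)$ and the generic point into $\sigma(B^\circ)$. Such a map is a smoothing $(X,P_1,\ldots,P_n)$ of $(C,p)$ together with a line bundle $N$ which is trivial on $C$ and isomorphic to $L_X=\omega_{X/R}^{\otimes-k}(\sum m_iP_i)$ on the generic fibre. Equivalently, $L_X\otimes N^{-1}$ extends $L_C$ and is trivial on the generic fibre. By Lemma \ref{Lem:smoothing}, the preimage of $\tH_g^k(\mu)$ in $B$ is therefore
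\[ e^{-1}(W)\cong W\cap e(B). \]
This set is closed. Since $e(B)$ is locally cut out in $J$ by $g$ equations, each of its components has dimension at least $(3g-3+n)-g=2g-3+n$.
\end{proof}

\end{document}
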